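\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ph}{\varphi}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{On the non-existence of perfect codes in the $\ell_p$ metrics: The Golomb--Welch problem for convex weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Golomb--Welch conjecture, recently proved by Chen, Huang and Luo, says that no $\ell_1$-ball of radius $r\ge2$ tiles $\Z^n$ for $n\ge3$. We prove the corresponding statement in the $\ell_p$ metric for every real $p\ge2$: if $n\ge3$ and $r\ge2$, then an $r$-perfect code exists only when the ball is a cube. The code is not assumed to be linear or periodic. For $1<p<2$ we prove non-existence in all dimensions $n\ge3$ for all radii above an explicit bound depending only on $p$. Both results come from a study of the balls $\{x:\sum_i\ph(|x_i|)\le t\}$ of an arbitrary convex weight $\ph$ with $\ph(1)=1$. We also show that, for $n\ge7t$, such a ball can tile only if it is the intersection of a Lee ball with a cube.
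\end{abstract}

\section{Introduction and Preliminaries}

For real numbers $p\ge1$ and $r\ge1$ put
$$B_p^n(r)=\{x\in\Z^n:|x_1|^p+\cdots+|x_n|^p\le r^p\}.$$
A finite set $B\subseteq\Z^n$ \emph{tiles} $\Z^n$ if there is a set $C\subseteq\Z^n$ of \emph{centres} such that the \emph{tiles} $c+B$, $c\in C$, partition $\Z^n$. When $B=B_p^n(r)$, the set $C$ is an \emph{$r$-perfect code in the $\ell_p$ metric}, and it is \emph{linear} if it is a subgroup. The case $p=1$ gives the perfect Lee codes. If $n\lfloor r\rfloor^p\le r^p$, the ball is a cube and perfect codes exist trivially.

Golomb and Welch \cite{GW} conjectured that there are no perfect Lee codes with $n\ge3$ and $r\ge2$. Large radii were excluded by geometric methods (see \cite{Post} and the survey \cite{HK}). For linear codes, arithmetic criteria were given by Zhang and Ge \cite{ZG}, Qureshi \cite{Q} and Xiao and Zhou \cite{XZ}, and the radius $2$ was settled by Leung and Zhou \cite{LZ}. The whole conjecture has now been proved by Chen, Huang and Luo \cite{CHL}.

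Much less is known for $p>1$. Campello, Jorge, Strapasson and Costa \cite{CJSC} asked for which triples $(n,r,p)$ a perfect code exists. They proved that, for fixed $p$, a linear one has $r=O(n^{1/p})$, and they found the radii of the linear ones for $p=2$ and $n=2,3$. They also excluded the integers $r\ge3$ with $(n-1)(r-1)^p+(r-2)^p\le r^p$. Zhang and Ge \cite{ZG} obtained non-existence results for linear codes of radius $2^{1/p}$ and $3^{1/p}$. The polynomial criterion of \cite{Q} applies to every $\ell_p$-ball, and it excludes linear codes when certain congruences hold, for instance for $(n,r,p)=(3,8,2)$.

We prove the analogue of the Golomb--Welch conjecture for all real $p\ge2$ and arbitrary sets of centres (Theorem \ref{ThLp}):
\begin{center}
\emph{if $p\ge2$, $n\ge3$ and $r\ge2$, then $B_p^n(r)$ tiles $\Z^n$ only if it is a cube.}
\end{center}
The argument applies to arbitrary convex weights. For every weight of superlinear growth, it excludes all large balls other than cubes, with a bound that does not depend on $n$ (Theorem \ref{ThWeights}). This covers $1<p<2$ for $r\ge4^{p/(p-1)}+2$. For every convex weight, it shows that in high dimension the only possible tiles are Lee balls intersected with cubes (Theorem \ref{ThHigh}). We do not settle the radii $r<2$, nor all the small radii for $1<p<2$. The remaining cases are listed at the end of the paper.

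Our proofs examine the tiles next to a given tile. Arguments of this kind go back to \cite{GW}. They were developed for Lee balls in \cite{GMP,Sp,ZZ} and used for $\ell_p$-balls of integer radius in \cite{CJSC}. The new step is to follow the gap between two tiles along a path that raises one coordinate at a time. Apart from one use of \cite{CHL} in Corollary \ref{CorSmallp}, the paper is self-contained, and it needs no computer calculation.

The paper has four more sections. Section \ref{SecGaps} introduces convex weights and the basic lemma on gaps. Section \ref{SecFlat} treats balls with a flat top, and Section \ref{SecPointed} treats pointed balls. Section \ref{SecMain} contains the main theorems and their consequences for codes.

\section{Convex weights and the gap between two tiles}\label{SecGaps}

\subsection{Balls of a convex weight}

\begin{definition}
A \emph{convex weight} is a real function $\ph$ on $\{0,1,2,\ldots\}$ with $\ph(0)=0$ and $\ph(1)=1$ whose increments $\Delta_j=\ph(j)-\ph(j-1)$ are non-decreasing. For an integer vector $x$ put $\ph(x)=\sum_i\ph(|x_i|)$. For an integer $k\ge1$ and a real number $t\ge\ph(k)$ put
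$$B_\ph^n(k,t)=\{x\in\Z^n:\|x\|_\infty\le k,\ \ph(x)\le t\}.$$
A \emph{truncated Lee ball} is a set $L^n(k,m)=\{x\in\Z^n:\|x\|_\infty\le k,\ \|x\|_1\le m\}$ with integers $m\ge k$.
\end{definition}

Thus $B_p^n(r)=B_\ph^n(\lfloor r\rfloor,r^p)$ for $\ph(j)=j^p$. We write $j^{[s]}$ for $s$ consecutive entries equal to $j$, and we omit trailing zeros. The following facts about $B=B_\ph^n(k,t)$ are used throughout.
\begin{itemize}
\item $B$ is preserved by permuting coordinates, changing signs, and decreasing the absolute value of a coordinate.
\item If $x\in B$ and $|x_i|>|x_j|$, then decreasing $|x_i|$ by one and increasing $|x_j|$ by one gives a point of $B$. We call this a \emph{transfer}.
\item The difference of two distinct centres of a tiling by $B$ is not in $B+B$.
\end{itemize}
Splitting each coordinate into halves and distributing the odd coordinates alternately also gives
\begin{equation}\label{EqSum}
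L^n(k,m)+L^n(k,m)=L^n(2k,2m).
\end{equation}

In the rest of this section and in Sections \ref{SecFlat} and \ref{SecPointed} we assume that $n\ge3$, that $k\ge2$, and that $B=B_\ph^n(k,t)$ tiles $\Z^n$ with a set of centres $C$ containing $0$. We regard $e_1$ as vertical. By symmetry, what we prove for the tile $B$ and the vector $e_1$ holds for every tile and each of the vectors $\pm e_i$.

\subsection{The tile above a boundary point}

Write points as $(j,v)$ with $v=(v_2,\ldots,v_n)$. The \emph{height} $h(v)$ is the largest $j$ with $(j,v)\in B$, or $-\infty$ if there is none. The vertical line over $v$ meets $B$ in the points with $|j|\le h(v)$. A vector $\beta$ with $h(\beta)=0$ is called \emph{thin}.

A \emph{direction} is one of the vectors $\pm e_l$, $l\ge2$. A direction $u$ is a \emph{direction of $v$} if $\langle v,u\rangle>0$, it is \emph{new} for $v$ if $\langle v,u\rangle=0$, and it is \emph{free} at $v$ if $h(v+u)\ge h(v)$. A step that decreases $|v_l|$ is always free. If a step $u=\pm e_l$ increases $|v_l|$, then $h(v+u)\le h(v)$, and a transfer shows that
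\begin{equation}\label{EqStep}
h(v+u)\ge h(v)-1\qquad\text{if }|v_l|<h(v).
\end{equation}

\begin{lemma}\label{LemAbove}
Let $h(v)\ge0$, let $y=(h(v)+1,v)$, and let $y+b$ be the centre of the tile containing $y$.
\begin{itemize}
\item[(i)] We have $b_1\ge0$ and $b+e_1\notin B$, and the tile contains $y+je_1$ for $0\le j\le2b_1$.
\item[(ii)] If $u$ is free at $v$, then $\langle b,u\rangle\le b_1$.
\item[(iii)] If exactly one or two points of the line over $v$ lie between $B$ and some higher tile, then $b=(0,\beta)$, where $\beta$ is thin and no direction of $\beta$ is free at $v$.
\end{itemize}
\end{lemma}

\begin{proof}
The tile meets the line in a segment whose lowest point is $y$ and whose midpoint is $y+b_1e_1$. This gives (i). If $\langle b,u\rangle>b_1$, then $b-u+e_1\in B$ by a transfer. The tile then contains $(h(v),v+u)$, which belongs to $B$ when $u$ is free. This gives (ii). In (iii) we have $2b_1+1\le2$, so $b_1=0$, and the rest follows from (i) and (ii).
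\end{proof}

The \emph{top neighbour} of $B$ is the tile $R$ containing $(k+1,0)$. By Lemma \ref{LemAbove}, its centre is
$$c=(k+1+a,w),\qquad a=h(w)\ge0 .$$
After changing signs we may assume that all $w_l\ge0$. If the line over $v$ meets both $B$ and $R$, the number of its points between them is the \emph{gap}
$$g(v)=k+a-h(v)-h(w-v)\ge0 .$$
Lemma \ref{LemAbove}(iii) applies whenever $g(v)\in\{1,2\}$.

Let $\kappa$ be the largest integer with $(k,\kappa)\in B$. We say that $B$ has a \emph{flat top} if $\kappa\ge1$, and that it is \emph{pointed} if $\kappa=0$.

\section{Balls with a flat top}\label{SecFlat}

In this section $\kappa\ge1$ and $B$ is not a cube.

\subsection{The greedy path}

\begin{lemma}\label{LemTop}
We have $w_l\le a$ for all $l$, and $\kappa\le a$.
\end{lemma}

\begin{proof}
If $w_l>a$, then $(a+1,w-e_l)\in B$ by a transfer. Hence $c=(k,e_l)+(a+1,w-e_l)\in B+B$, which is impossible.

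Suppose that $\kappa>a$, so that $t-\ph(k)\ge\ph(a+1)$. Let $v$ be the restriction of $w$ to a maximal set of coordinates subject to $\ph(v)\le t-\ph(k)$. Then $(k,v)\in B$. By maximality, either $v=w$ or $\ph(v)>t-\ph(k)-\ph(a)\ge\Delta_{a+1}$. In both cases $(a+1,w-v)\in B$, and again $c\in B+B$.
\end{proof}

Choose an order of the coordinates $2,\ldots,n$. The \emph{greedy path} starts at $v=0$ and raises these coordinates to $k$ by unit steps, one coordinate after another. Let $v^*$ be its last vertex of height $k$. In the chosen order,
$$v^*=(k^{[\sigma-1]},x),\qquad\sigma\ge1,\quad1\le x\le\kappa .$$
The numbers $\sigma$ and $x$ do not depend on the order. We write $l$ for the coordinate of $v^*$ that holds $x$. Since $(k^{[\sigma]},1)\in B$,
\begin{equation}\label{EqThin}
\text{every thin vector has at least $\sigma+1$ non-zero coordinates.}
\end{equation}

Call $v^*$ \emph{open} if all new directions are free at $v^*$, and \emph{closed} otherwise. The open case includes $\sigma=n-1$, where there are no new directions. If $v^*$ is open, then $x<k$, because $v^*$ is the last vertex of height $k$ and $B$ is not a cube.

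\begin{lemma}\label{LemPath}
We have $h(w-v)=a$ at every vertex $v$ of the path before $v^*$, and $h(w-v^*)\in\{a-1,a\}$. If $v^*$ is open, then $h(w-v^*)=a$.
\end{lemma}

\begin{proof}
We have $h(w)=a$. Suppose that $h(w-v)=a$ and that the next vertex $v'=v+e_j$ has height $k$. Since $g\ge0$, we have $h(w-v')\le a$. The step either decreases $|w_j-v_j|$ or increases it from a value at most $v_j<\kappa\le a$. So $h(w-v')\ge a-1$ by (\ref{EqStep}).

If $h(w-v')=a-1$, then $g(v')=1$. By Lemma \ref{LemAbove}(iii) and (\ref{EqThin}), some new direction is then not free at $v'$. But all new directions are free at any vertex before $v^*$. Indeed, the following vertex has height $k$, and its last unit can be moved to any new coordinate by a transfer or a permutation. Hence $h(w-v')=a-1$ only if $v'=v^*$ and $v^*$ is closed.
\end{proof}

\subsection{The open case}

This case needs no hypothesis on the weight.

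\begin{proposition}\label{PropOpen}
The vertex $v^*$ is closed.
\end{proposition}

\begin{proof}
Suppose that it is open, and put $v'=v^*+e_l$. Since $x<k$, we have $h(v')=k-1$. For a new direction $u$, a transfer from $(k,v^*+u)\in B$ gives $(k-1,v'+u)\in B$. So all new directions are free at $v'$, and $g(v')\notin\{1,2\}$ by Lemma \ref{LemAbove}(iii) and (\ref{EqThin}). We obtain a contradiction by showing that $H=h(w-v')$ is $a-1$ or $a$. Recall that $h(w-v^*)=a$.

If $a=k$, then $H\le a$ trivially, and $H\ge a-1$ by (\ref{EqStep}) because $x<k$.

Let $a<k$. Then $\kappa<k$, so $v^*=\kappa e_l$, and we are free to choose $l$. Also $w\ne0$, since $h(0)=k$. If $\kappa=a$, choose $l$ with $w_l\ge1$. The step to $v'$ increases $|w_l-v_l|$ from $a-w_l<a$, so $H\in\{a-1,a\}$.

If $\kappa<a$, choose $l$ with $w_l$ minimal. Again $H\ge a-1$. If $H>a$, then the step decreased $|w_l-v_l|$, so $w_l\ge\kappa+1$, and $(a+1,w-(\kappa+1)e_l)\in B$. Take another coordinate $j\ge2$. As $w_j\ge w_l$, a transfer gives $(a+1,w-\kappa e_l-e_j)\in B$. Since $v^*$ is open, $(k,\kappa e_l+e_j)\in B$. These two points add up to $c$, which is impossible.
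\end{proof}

\subsection{The closed case}

We now know that $\sigma\le n-2$ and that $h(v^*+u)=k-1$ for every new direction $u$. Call such a direction \emph{good} if $g(v^*+u)\in\{1,2\}$, that is, if $H(u)=h(w-v^*-u)$ is $a-1$ or $a$.

\begin{lemma}\label{LemGood}
There is a good direction. If $k=2$ and $\Delta_2\ge2$, then the order can be chosen so that one of $\pm e_j$ is good for every $j\notin\supp v^*$.
\end{lemma}

\begin{proof}
Suppose first that $h(w-v^*)=a$, and let $j\notin\supp v^*$. If $w_j<a$, then $-e_j$ is good by (\ref{EqStep}). Let $w_j=a$, so that $H(e_j)\ge a\ge H(-e_j)$. If $e_j$ is not good, then $(a+1,w-v^*-e_j)\in B$. Its $j$-th entry is $a-1$, and exchanging this entry with the first one gives $H(-e_j)\ge a-1$. So $-e_j$ is good.

Suppose next that $h(w-v^*)=a-1$. The last step of the path increased $|w_l-v_l|$, so $w_l<x$. If $w$ vanished outside $\supp v^*$, we would have $|w_i-v^*_i|\le v^*_i$ for all $i$, and hence $(a,w-v^*)\in B$. This is false, so $w_j\ge1$ for some $j\notin\supp v^*$. For every such $j$ we have $H(e_j)\ge a-1$. Also $H(e_j)\le a$, since otherwise a transfer would give $(a,w-v^*)\in B$. So $e_j$ is good.

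For the last assertion, choose the order so that $w_l$ is the largest entry of $w$. It remains to treat $h(w-v^*)=a-1$ and $w_j=0$. Here $1\le w_l<x\le2$, so $w_l=1$ and $x=a=2$. By Lemma \ref{LemPath}, $(2,w-v^*+e_l)\in B$, and the entries $l$ and $j$ of this point are zero. Replacing its first entry by $1$ and these two entries by $-1$ changes its weight by $2-\Delta_2\le0$. Hence $H(e_j)=1$ and $e_j$ is good.
\end{proof}

\begin{proposition}\label{PropClosed}
We have $\Delta_k<\ph(2)$.
\end{proposition}

\begin{proof}
Suppose that $\Delta_k\ge\ph(2)$, and let $u$ be good. Since $(k,v^*)\in B$ and $\ph(2)\ge2$, we have $(k-1,v^*+u+u')\in B$ for every direction $u'$ that is new for $v^*$, including $u'=u$. So the thin vector given by Lemma \ref{LemAbove}(iii) at $v^*+u$ is supported in $\supp v^*$. This contradicts (\ref{EqThin}).
\end{proof}

Proposition \ref{PropClosed} gives no information when $k=2$. For that case we first exclude two families of truncated Lee balls.

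\begin{lemma}\label{LemLarge}
If $m=2n-3$ or $m=2n-2$, then $B\ne L^n(2,m)$.
\end{lemma}

\begin{proof}
Suppose that $B=L^n(2,m)$. Let $y\in\{1,2\}^n$ with $\|y\|_1=m+1$, and let $d$ be the centre of the tile containing $y$. Since $y-e_i\in B$, we have $y_i\le d_i\le y_i+2$ for all $i$. Moreover $\|d\|_1=2m+1$ by (\ref{EqSum}).

We claim that $d$ does not depend on $y$. The numbers $4-d_i$ are non-negative with sum $4n-2m-1$. So two such centres satisfy $\|d-d'\|_1\le6$ if $m=2n-2$, and $\|d-d'\|_1\le10$ if $m=2n-3$. For $n=3$ we always have $\|d-d'\|_1\le6$, because the three entries of $d-d'$ lie in $[-3,3]$ and add up to zero. In all cases $\|d-d'\|_1\le2m$, so $d=d'$ by (\ref{EqSum}).

Each $y_i$ can be chosen to be $1$ or $2$. Hence $d\in\{2,3\}^n$, and exactly $2m+1-2n$ entries of $d$ equal $3$. The same argument gives a centre $d(\varepsilon)$ in the orthant of every sign vector $\varepsilon$.

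Let $\varepsilon$ and $\varepsilon'$ differ only in position $i$. The other entries of $d(\varepsilon)$ and $d(\varepsilon')$ differ by at most $1$. If both $i$-th entries have absolute value $2$, then $\|d(\varepsilon)-d(\varepsilon')\|_1\le n+3\le2m$, contrary to (\ref{EqSum}). Suppose that both have absolute value $3$, and take the line through $d(\varepsilon)$ parallel to $e_i$. It meets both tiles, the second with half-length $1$ or $2$ because $n\le m$. So one or two of its points lie between them. This contradicts Lemma \ref{LemAbove}(iii), since all directions are free at $v=0$.

Thus exactly one of the two $i$-th entries has absolute value $3$. Averaging over $\varepsilon$ gives $2m+1-2n=n/2$. This means $n=2$ or $n=10/3$, a contradiction.
\end{proof}

\begin{proposition}\label{PropFlatTwo}
If $k=2$, then $\Delta_2<2$.
\end{proposition}

\begin{proof}
Suppose that $\Delta_2\ge2$. Let first $\sigma=n-2$. Then $(2^{[n-2]},x)\in B$, so transfers give $L^n(2,m)\subseteq B$ with $m=2n-4+x$. Up to symmetry, the points of $[-2,2]^n$ with $\|\cdot\|_1=m+1$ are $(2^{[n-2]},x,1)$ and, when $x=1$, also $(2^{[n-1]})$. Neither is in $B$, because $v^*$ is closed and is the last vertex of height $2$. So $B=L^n(2,m)$, contrary to Lemma \ref{LemLarge}.

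Now let $\sigma\le n-3$. Lemma \ref{LemGood} gives orthogonal good directions $u$ and $u'$. Since $\Delta_2\ge2$, all directions new for $v^*+u$ are free there. By Lemma \ref{LemAbove}(iii) and (\ref{EqThin}) there is a centre $(2,v^*+u+\beta)$, where $\beta$ has exactly the same directions as $v^*+u$. In particular $\beta_l\ge1$ and $\langle\beta,u'\rangle=0$. A transfer gives $(0,\beta-e_l-u')\in B$, so this tile contains $(2,v^*+e_l+u+u')$. Exchanging $u$ and $u'$ gives a second tile containing the same point. The two centres have different components along $u'$, a contradiction.
\end{proof}

\section{Pointed balls}\label{SecPointed}

In this section $\kappa=0$. The points $\pm ke_i$ are then the only points of $B$ with an entry $\pm k$. We call them, and their translates, the \emph{tips} of the tiles. Each tip has a top neighbour, namely the tile containing the next point in the same direction.

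\begin{definition}
The tip $ke_1$ is \emph{cornered} if $w=(m^{[n-1]})$ with $m=a+1$. The same term is used for the other tips, by symmetry.
\end{definition}

For a cornered tip we have $c=(k+m,m^{[n-1]})$ and
\begin{equation}\label{EqCorner}
(m^{[n-1]},m-1)\in B,\qquad(m^{[n]})\notin B .
\end{equation}
So $m$ depends only on $B$, and $m<k$ because $B$ is pointed. The ball contains the cube $[-m,m]^n$ except for its $2^n$ corners, and the tip occupies a corner of the cube $c+[-m,m]^n$. We show first that all tips are cornered, and then that this is impossible.

\subsection{All tips are cornered}

\begin{lemma}\label{LemCorneredThree}
If $k\ge3$ and $\Delta_k\ge\ph(2)+1$, then every tip is cornered, and $m\ge2$.
\end{lemma}

\begin{proof}
The points $(k-1,2)$ and $(k-1,1,1)$ lie in $B$. So for every direction $u$ we have $h(u)=k-1$, and all directions are free at $u$. Lemma \ref{LemAbove} has two consequences:
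\begin{itemize}
\item[(a)] $g(u)\notin\{1,2\}$, that is, $h(w-u)$ is not a non-negative element of $\{a-1,a\}$;
\item[(b)] if $(a+1,w-e_l)\in B$, then $R$ contains $(k,e_l)$, and so all entries of $w-e_l$ have absolute value at most $a+1$.
\end{itemize}

Suppose that $a=0$. For each $l$ with $w_l\ge1$, a transfer gives $(1,w-e_l)\in B$. By (b), either $w=2e_l$ or all entries of $w$ are $0$ or $1$. The first case is impossible, since $(1,2)\in B$ and $h(w)=0$. In the second case $s=\|w\|_1\le t$. Let $v$ be the restriction of $w$ to $\min\{s,\lfloor\Delta_k\rfloor\}$ of its non-zero coordinates. Then $(k-1,v)\in B$. Also $(2,w-v)\in B$, because $\lfloor\Delta_k\rfloor\ge\ph(2)$. These points add up to $c$, a contradiction.

Hence $a\ge1$. Fix $l$. If $w_l<a$, then $h(w+e_l)\in\{a-1,a\}$ by (\ref{EqStep}), contrary to (a). So $w_l\ge a$. Then $h(w-e_l)\ge a$, and (a) gives $(a+1,w-e_l)\in B$. If $w_l=a$, exchanging the first and the $l$-th entries gives $h(w+e_l)\ge a-1$, again contrary to (a). So $w_l\ge a+1$ for all $l$. Since $n\ge3$, property (b) gives $w_l=a+1$ for all $l$.
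\end{proof}

\begin{lemma}\label{LemCorneredTwo}
If $k=2$ and $\Delta_2\ge2$, then every tip is cornered, and $m=1$.
\end{lemma}

\begin{proof}
The ball consists of its tips and of $L^n(1,\tau)$, where $\tau=\min\{n,\lfloor t\rfloor\}\ge3$. Call the vectors of $L^n(2,2\tau)$ \emph{short}. By (\ref{EqSum}), distinct centres do not differ by a short vector.

Say that a direction $u$ is \emph{pierced} if $(2,3u)\in C$. Let $(2,u)+b$ be the centre of the tile containing $(2,u)$. All directions other than $u$ are free at $u$. So if $b_1=0$, then $b=(0,2u)$ by Lemma \ref{LemAbove}, and $u$ is pierced. In particular $u$ is pierced whenever $g(u)\in\{1,2\}$.

We claim that \emph{if the tip $2e_1$ is not cornered, then at least two directions are pierced.}

If $a=2$, then $w=0$ and $g(u)=2$ for all $u$. If $a=1$, then $w\ne0$ has entries $0$ and $1$. If some $w_l=0$, then $g(\pm e_l)\in\{1,2\}$. Otherwise $g(e_l)=1$ for all $l$. The claim holds in these cases.

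Let $a=0$. Then $w=2e_l$ for some $l$, or $w$ has $\tau$ entries $1$ and no other non-zero entry. Let $u$ be neither pierced nor a direction of $w$. The tile containing $(2,u)$ is not $R$, so it contains neither $(3,0)$ nor $(2,0)$, and it has $b_1\ge1$. This excludes $b_1=2$, and it excludes $b_1=1$ with $\langle b,u\rangle\le0$. So its centre is
\begin{equation}\label{EqNotPierced}
q_u=(3,2u+d_u),\qquad\langle d_u,u\rangle=0,\quad\|d_u\|_\infty=1,\quad\|d_u\|_1\le\tau-2 .
\end{equation}

Suppose that $w$ has $\tau$ entries $1$. Since the tip is not cornered, some $w_l=0$. For $u=\pm e_l$ the vector $q_u-c$ would be short, so both directions are pierced.

Suppose that $w=2e_2$. If $u\perp e_2$ is not pierced, then $\langle d_u,e_2\rangle=-1$, since otherwise $q_u-c$ is short. Assume that $-e_2$ is not pierced, and let $u$ be a direction of $d_{-e_2}$. If $u$ is pierced, then $q_{-e_2}-(2,3u)$ is short. If it is not, then $q_u-q_{-e_2}$ is short. So $-e_2$ is pierced. Then every $u\perp e_2$ is pierced, since otherwise $q_u-(2,-3e_2)$ is short. This proves the claim.

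A pierced direction $u$ produces another tip, namely the tip $(2,u)$ of the tile centred at $(2,3u)$. Its top neighbour is $B$, at relative position $-3u-2e_1$, so it is not cornered. It also determines the tile $B$, the tip $2e_1$ and the direction $u$. Let $N(s)$ be the number of tips that are not cornered among the tiles with centre in $[-s,s]^n$. The claim, applied to all tips, gives $N(s+3)\ge2N(s)$. Since $N(s)=O(s^n)$, we conclude that $N(s)=0$ for all $s$. Finally $m=1$ because $m<k$.
\end{proof}

\subsection{The case $k=m+1$}

\begin{lemma}\label{LemSpike}
If every tip is cornered, then $k\ne m+1$.
\end{lemma}

\begin{proof}
Suppose that $k=m+1$. Then $B$ consists of its tips and of the cube $[-m,m]^n$ without its corners. Put $y=(k,-1,m^{[n-2]})$. Then $y\notin R$, while $R$ contains $y+e_2$ and its own tip $y+me_1$.

There is a centre $d$ with $y\in d+[-m,m]^n$. If $y$ is not a tip, take the centre of its tile. If it is a tip, take the centre of its top neighbour. Clearly $d\ne0,c$. The points $y+me_1$ and $y+e_2$ belong to $R$, so each of them is outside $d+[-m,m]^n$ or is a corner of this cube. Hence
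$$1\le d_1\le m+1,\qquad d_2\in\{-m,-m-1\},\qquad0\le d_l\le2m\quad(l\ge3).$$
If $m\ge2$, then $d$ is the sum of the points
$$(1,\ d_2+1,\ \lfloor d_3/2\rfloor,\ldots,\lfloor d_n/2\rfloor)\quad\text{and}\quad(d_1-1,\ -1,\ \lceil d_3/2\rceil,\ldots,\lceil d_n/2\rceil).$$
Both lie in $[-m,m]^n$ and neither is a corner. So $d\in B+B$, a contradiction.

Let $m=1$. Then $L^n(1,n-1)\subseteq B$, and (\ref{EqSum}) gives $\|d\|_1\ge2n-1$.

If $d_1=2$, then $y+e_1$ is a corner of $d+[-1,1]^n$, so $d=(2,-2,2^{[n-2]})$. The point $(1,-1,1^{[n-2]})$ lies in neither $B$ nor $d+B$, but all its $2n$ neighbours lie in these two tiles. This is impossible, since every point has a neighbour in its own tile.

If $d_1=1$, then $d=(1,-2,2^{[n-2]})$ and $y$ is a corner of $d+[-1,1]^n$. By the choice of $d$, the point $y$ is a tip. Its neighbours $y+e_1$ and $y+e_2$ lie in $R$, and its neighbours $y-e_1$, $y-e_2$ and $y+e_l$ $(l\ge3)$ lie in $d+B$. So the centre of its tile is $y-2e_l$ for some $l\ge3$. This vector lies in $L^n(2,n+1)\subseteq L^n(2,2n-2)\subseteq B+B$, a contradiction.
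\end{proof}

\subsection{The case $k\ge m+2$}

\begin{lemma}\label{LemChannel}
Suppose that the tip $ke_1$ is cornered, that $m\ge2$, and that $\Delta_k\ge\ph(2)$. Then
\begin{equation}\label{EqChannel}
\Delta_k+\ph(m-1)<\Delta_{m+1}+\ph(2)+1 .
\end{equation}
Consequently, either $m=2$ and $\Delta_k<\ph(3)$, or $m=3$ and $\Delta_k<\Delta_4+1$.
\end{lemma}

\begin{proof}
For $v\in\{0,\ldots,m\}^{n-2}$ put $\bar v=(m^{[n-2]})-v$. We first show that
\begin{equation}\label{EqNotBoth}
(k-1,2,v)\in B\quad\Longrightarrow\quad(0,m+1,\bar v)\notin B .
\end{equation}
Let $(k-1,2,v)\in B$ and put $y=(k,-1,v)$. Then $y-e_1\in B$ and $y\notin B$. Also $y\notin R$. Otherwise $(m,m+1,\bar v)\in B$, and exchanging the first two entries would show that $R$ contains the point $(k-1,0,v)$ of $B$.

Let $y+b$ be the centre of the tile containing $y$. The directions $\pm e_2$ and $-e_l$ $(l\ge3)$ are free at $(-1,v)$. When $v_l=0$, this follows by a transfer from $(k-1,2,v)$. So $|b_2|\le b_1$ and $-b_l\le b_1$ by Lemma \ref{LemAbove}(ii). We also have $b_l\le b_1$. If $v=0$, this holds because $e_l$ is free. If $v\ne0$, then $y+e_2$ and $y+e_2+e_l$ lie in $R$ by (\ref{EqCorner}). Lemma \ref{LemAbove}(ii), applied to the tile $R$ with $-e_2$ as the vertical, then gives $b_l\le-b_2\le b_1$.

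Thus $\|b\|_\infty=b_1$. Since $b+e_1\notin B$, (\ref{EqCorner}) gives $b_1\ge m$. So this tile contains $y+me_1=c-(0,m+1,\bar v)$, which is therefore not in $R$. This proves (\ref{EqNotBoth}).

Now raise the coordinates of $v$ from $0$ to $m$ by unit steps, one coordinate after another. At the start $(k-1,2,v)\in B$. At the end this fails, by (\ref{EqNotBoth}) and $m+1\le k$. Let $v$ be the last vertex at which it holds, let $v'$ be the next one, and let $j\in\{1,\ldots,m\}$ be the new value of the coordinate just raised. Then
$$\ph(k-1)+\ph(2)+\ph(v')>t,\qquad\ph(m+1)+\ph(\bar v)>t .$$
By convexity,
$$\ph(v')+\ph(\bar v)=(n-3)\ph(m)+\ph(j)+\ph(m+1-j)\le(n-2)\ph(m)+1 .$$
On the other hand, $2t\ge\ph(k)+(n-1)\ph(m)+\ph(m-1)$ by (\ref{EqCorner}). Combining these inequalities gives (\ref{EqChannel}).

Finally, $\Delta_k\ge\Delta_{m+1}$, and $\ph(m-1)\ge\ph(2)+1$ when $m\ge4$. So $m\le3$, and the two stated cases are (\ref{EqChannel}) for $m=2$ and $m=3$.
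\end{proof}

\section{Non-existence results for perfect codes}\label{SecMain}

\subsection{Results valid in all dimensions $n\ge3$}

\begin{theorem}\label{ThWeights}
Let $\ph$ be a convex weight, let $n\ge3$, and suppose that $\ph(k)-\ph(k-1)\ge\ph(4)$. Then $B_\ph^n(k,t)$ tiles $\Z^n$ if and only if it is a cube.
\end{theorem}

\begin{proof}
The hypothesis implies $k\ge5$, $\Delta_k\ge\ph(3)\ge\ph(2)+1$ and $\Delta_k\ge\Delta_4+1$. Suppose that the ball tiles and is not a cube. By Proposition \ref{PropClosed} it is pointed. By Lemma \ref{LemCorneredThree} its tips are cornered with $m\ge2$. This contradicts Lemma \ref{LemChannel}.
\end{proof}

If $\ph(j)/j\to\infty$, then the hypothesis holds for all large $k$, with a bound that depends only on $\ph$.

\begin{theorem}\label{ThLp}
Let $p\ge2$ be real, let $n\ge3$, $k\ge2$ and $t\ge k^p$. Then the set
$$\{x\in\Z^n:\|x\|_\infty\le k,\ |x_1|^p+\cdots+|x_n|^p\le t\}$$
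tiles $\Z^n$ if and only if it is a cube. In particular, for $r\ge2$ there is an $r$-perfect code in $\Z^n$ in the $\ell_p$ metric if and only if $n\lfloor r\rfloor^p\le r^p$.
\end{theorem}

\begin{proof}
Let $\ph(j)=j^p$. For $p\ge2$ we have
$$\Delta_2\ge3,\qquad\Delta_3\ge\ph(2)+1,\qquad\Delta_5\ge\ph(3),\qquad\Delta_5\ge\Delta_4+1 .$$
The second and third inequalities say that $2(2/3)^p+(1/3)^p\le1$ and $(3/5)^p+(4/5)^p\le1$, and these are equalities at $p=2$. The last one holds because the second derivative of $x^p$ is at least $2$ for $x\ge1$.

Suppose that the set tiles and is not a cube. By Proposition \ref{PropClosed} (for $k\ge3$) or Proposition \ref{PropFlatTwo} (for $k=2$), it is pointed. By Lemmas \ref{LemCorneredThree} and \ref{LemCorneredTwo}, all tips are cornered. By Lemma \ref{LemSpike}, $k\ge m+2$. Hence $k\ge3$ and $m\ge2$, so in fact $k\ge4$. Lemma \ref{LemChannel} excludes $k\ge5$.

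There remains $k=4$, $m=2$. Here $t\ge4^p$, and $t\ge(n-1)2^p$ by (\ref{EqCorner}). So $3^p+(n-1)\le\frac9{16}t+\frac14t<t$. Thus $(3,1^{[n-1]})\in B$ and $c=(6,2^{[n-1]})\in B+B$, a contradiction.
\end{proof}

\begin{example}
Neither $n\ge3$ nor $r\ge2$ can be dropped. For every $p$, the ball $B_p^2(2)$ is the Lee ball of radius $2$, which tiles $\Z^2$ \cite{GW}. For $p>1$, the preimage in $\Z^{11}$ of the ternary Golay code is $2^{1/p}$-perfect.
\end{example}

The \emph{$p$-Lee distance} on $\Z_q^n$ is the $\ell_p$ norm of the vector of Lee distances between corresponding coordinates \cite{CJSC}.

\begin{corollary}
Let $p\ge2$, $n\ge3$ and $r\ge2$. Suppose that $q\ge5$ is odd, or that $q>2r$. If $\Z_q^n$ has an $r$-perfect code in the $p$-Lee metric, then the ball of radius $r$ is a cube.
\end{corollary}

\begin{proof}
The preimage of the code in $\Z^n$ is the set of centres of a tiling by the set of Theorem \ref{ThLp}, with $t=r^p$ and $k=\min\{\lfloor r\rfloor,\lfloor(q-1)/2\rfloor\}\ge2$.
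\end{proof}

\subsection{Arbitrary convex weights in high dimension}

\begin{theorem}\label{ThHigh}
Let $\ph$ be any convex weight and let $n\ge7t$. If $B=B_\ph^n(k,t)$ tiles $\Z^n$, then $B$ is a truncated Lee ball.
\end{theorem}

\begin{proof}
For $k=1$ this holds by definition, so let $k\ge2$ and $0\in C$. Put $\tau=\lfloor t\rfloor$. Every point of $B$ has $\|x\|_1\le\tau<n$, so $B$ is not a cube. Call $x\in B$ \emph{saturated} if $x+e_j\notin B$ for $j\notin\supp x$.

Let $\gamma=ke_1$ if $B$ is pointed, and let $\gamma=(k,v^*)$ otherwise. This point is saturated, in the second case by Proposition \ref{PropOpen}. All its non-zero entries except possibly one equal $k$. So transfers give $L^n(k,m)\subseteq B$, where $m=\|\gamma\|_1$.

Suppose that $B\ne L^n(k,m)$. Then transfers give $(1^{[m+1]})\in B$, so $m<\tau$ and $(1^{[m]})$ is not saturated. Pass from $\gamma$ to $(1^{[m]})$ by repeatedly moving a unit from an entry at least $2$ to a zero coordinate. Let $\nu$ be the last saturated point in this sequence. After renumbering, $\nu$ has support $\{1,\ldots,s\}$ with $s\le\tau-2$, its non-zero entries are positive, $\nu_1\ge2$, and
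\begin{equation}\label{EqRoom}
\nu-e_1+e_j\pm e_{j'}\in B\qquad\text{for all distinct }j,j'>s .
\end{equation}

For $j>s$, let $\nu+e_j+b^j$ be the centre of the tile containing $\nu+e_j$. This tile avoids $\nu$ and the points $\nu-e_i+e_j$ $(i\le s)$, which lie in $B$. So $b^j_j\ge0$, $b^j+e_j\notin B$, and $b^j_i\ge0$ for $i\le s$. We use two observations.
\begin{itemize}
\item[(a)] If $b^j_1=0$, then $b^j$ is supported in $\{1,\ldots,s,j\}$. Otherwise a transfer from another coordinate to the first one shows that the tile contains one of the points (\ref{EqRoom}).
\item[(b)] If $j\ne j'$ and $b^j_{j'}=b^{j'}_j=0$, then there is no $i\le s$ with $b^j_i\ge1$ and $b^{j'}_i\ge1$. Otherwise transfers show that both tiles contain $\nu+e_i+e_j+e_{j'}$, although their centres differ in coordinate $j$.
\end{itemize}

Let $J=\{j>s:b^j_1\ge1\}$. For $j\in J$, the vector $b^j$ has at most $\tau-1$ non-zero entries besides the first. So (b) gives $\binom{|J|}2\le(\tau-1)|J|$, that is, $|J|\le2\tau-1$. By (a) and (b), at most $s-1$ indices $j\notin J$ have $b^j_i\ge1$ for some $i\le s$. For every remaining $j$, the vector $b^j$ is a multiple of $e_j$, and hence $b^j=ke_j$.

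Thus $\nu+(k+1)e_j\in C$ for all but at most $2\tau+s-2$ indices $j>s$. The same holds for $\nu'=\nu-2\nu_1e_1$, by symmetry. Since $n-s>2(2\tau+s-2)$, some $j$ works for both. The two centres differ by $2\nu_1e_1\in B+B$, a contradiction.
\end{proof}

\begin{corollary}\label{CorSmallp}
Let $1<p<2$, $n\ge3$ and $r\ge2$, put $k=\lfloor r\rfloor$, and suppose that $B_p^n(r)$ tiles $\Z^n$.
\begin{itemize}
\item[(i)] We have $r<4^{p/(p-1)}+2$.
\item[(ii)] Either $n<7r^p$, or $B_p^n(r)=L^n(k,m)$ with $m>k$ and $k^p<k+1$. The second case requires $p<\log_23$.
\end{itemize}
In particular, for each $p$ with $\log_23\le p<2$, only finitely many of the sets $B_p^n(r)$ with $n\ge3$ and $r\ge2$ can tile.
\end{corollary}

\begin{proof}
The ball is not a cube, because $3k^p>(k+1)^p$. If $r\ge4^{p/(p-1)}+2$, then $\Delta_k\ge(k-1)^{p-1}\ge4^p$, contrary to Theorem \ref{ThWeights}. This proves (i).

If $n\ge7r^p$, then the ball is $L^n(k,m)$ with $m\le r^p$, by Theorem \ref{ThHigh}. By \cite[Theorem 1.1]{CHL}, no Lee ball of radius at least $2$ tiles $\Z^n$ for $n\ge3$. So $m>k$. The ball contains $(k,1^{[m-k]})$ but not $(1^{[m+1]})$. Hence $k^p+m-k\le r^p<m+1$, which gives $k^p<k+1$. Since $k\ge2$, this forces $p<\log_23$.
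\end{proof}

\subsection{The remaining cases}

For $n\ge3$ and $p>1$, our results leave three families undecided.
\begin{itemize}
\item For $r<2$, the ball is the limited-magnitude error ball $L^n(1,e)$ with $e=\lfloor r^p\rfloor$. Its lattice tilings were classified for $e=2$ in \cite{ZLG}. See \cite{WS,X} for further results on these balls.
\item For each $1<p<2$, there are the finitely many balls with $2\le r<4^{p/(p-1)}+2$ and $n<7r^p$.
\item For $1<p<\log_23$, there are the truncated Lee balls of Corollary \ref{CorSmallp}(ii). For example, $B_{3/2}^n(r)=L^n(2,3)$ when $r^{3/2}=3.9$. The $5$-periodic tilings by this ball are the perfect $3$-error-correcting Lee codes over $\Z_5$. So a complete answer for these $p$ must include a case of the problem of perfect Lee codes over small alphabets.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{CJSC} A. Campello, G. C. Jorge, J. E. Strapasson and S. I. R. Costa, Perfect codes in the $l_p$ metric, \emph{European J. Combin.} 53 (2016), 72--85.

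\bibitem{CHL} B. Chen, J. Huang and G. Luo, The Golomb--Welch conjecture for arbitrary centre sets, arXiv:2610.34291, 2026.

\bibitem{GW} S. W. Golomb and L. R. Welch, Perfect codes in the Lee metric and the packing of polyominoes, \emph{SIAM J. Appl. Math.} 18 (1970), 302--317.

\bibitem{GMP} S. Gravier, M. Mollard and C. Payan, On the non-existence of 3-dimensional tiling in the Lee metric, \emph{European J. Combin.} 19 (1998), 567--572.

\bibitem{HK} P. Horak and D. Kim, 50 years of the Golomb--Welch conjecture, \emph{IEEE Trans. Inform. Theory} 64 (2018), 3048--3061.

\bibitem{LZ} K. H. Leung and Y. Zhou, No lattice tiling of $\Z^n$ by Lee sphere of radius 2, \emph{J. Combin. Theory Ser. A} 171 (2020), 105157.

\bibitem{Post} K. A. Post, Nonexistence theorems on perfect Lee codes over large alphabets, \emph{Inform. and Control} 29 (1975), 369--380.

\bibitem{Q} C. Qureshi, On the non-existence of linear perfect Lee codes: The Zhang-Ge condition and a new polynomial criterion, arXiv:1805.10409, 2018.

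\bibitem{Sp} S. \v{S}pacapan, Optimal Lee-type local structures in Cartesian products of cycles and paths, \emph{SIAM J. Discrete Math.} 21 (2007), 750--762.

\bibitem{WS} H. Wei and M. Schwartz, On tilings of asymmetric limited-magnitude balls, arXiv:2006.00198, 2020.

\bibitem{X} A. Xiao, On lattice tilings by symmetric limited magnitude error balls: $Q$-polynomials and ideal characterization, arXiv:2611.02394, 2026.

\bibitem{XZ} A. Xiao and Y. Zhou, On the lattice tilings by Lee balls: $Q$-polynomials, group-ring equations, and a decision algorithm, arXiv:2610.19775, 2026.

\bibitem{ZZ} J. Zhang and Y. Zhou, On the existence of complete coverings of Lee spheres, arXiv:2610.34805, 2026.

\bibitem{ZG} T. Zhang and G. Ge, Perfect and quasi-perfect codes under the $l_p$ metric, \emph{IEEE Trans. Inform. Theory} 63 (2017), 4325--4331.

\bibitem{ZLG} T. Zhang, Y. Lian and G. Ge, On lattice tilings of $\Z^n$ by limited magnitude error balls $\mathcal B(n,2,1,1)$, arXiv:2301.05834, 2023.

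\end{thebibliography}

\end{document}
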